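# A short proof of the Honda–Kazez–Matić gluing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the contact gluing map in sutured Floer homology exists, is natural, and preserves contact classes. We work over $\mathbb Z$ and allow isolated components. The map is a composite of contact handle maps. We show that this composite is independent of the handle decomposition without relating any two decompositions by moves.

## 1. Introduction

For a balanced sutured manifold $X=(X,\Gamma_X)$, write
$$\mathcal S(X)=SFH(-X,-\Gamma_X;\mathbb Z).$$
Let $V=\widehat{HF}(S^1\times S^2)\cong\mathbb Z^2$, and let $x\in V$ be the contact class of the standard tight structure.

**Theorem** (Honda–Kazez–Matić [HKM1, Theorem 1.1]). *Let $(M',\Gamma')$ and $(M,\Gamma)$ be balanced sutured manifolds with $M'\subset\operatorname{int}M$. Let $\xi$ be a contact structure on $N=M\setminus\operatorname{int}M'$ with convex boundary and dividing set $\Gamma\cup\Gamma'$. Suppose that $m$ components of $N$ are isolated, that is, disjoint from $\partial M$. Then $\xi$ induces a natural map*
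$$\Phi_\xi:\mathcal S(M')\to\mathcal S(M)\otimes V^{\otimes m},$$
*well defined up to an overall sign. For every contact structure $\xi'$ on $M'$ with convex boundary and dividing set $\Gamma'$,*
$$\Phi_\xi(EH(\xi'))=EH(\xi'\cup\xi)\otimes x^{\otimes m}.$$

The terms have the meaning given in [HKM1, §3]. *Natural* means that the map is independent of the choices in its construction and commutes with the isomorphisms induced by changes of Heegaard diagram. For $m>0$, the target is the Floer homology of $M$ with one puncture ("extra dot") in each isolated component, under a fixed identification with $\mathcal S(M)\otimes V^{\otimes m}$.

### Earlier proofs

The original proof uses Heegaard diagrams that are contact-compatible near $\partial M'$. It constructs common subdivisions relative to $\partial M'$ and follows the map through several kinds of stabilization.

The simplest proof I know of is due to Juhász and Zemke [JZ, §§2–3], over $\mathbb F_2$. They define the map by composing explicit handle maps. To prove invariance, they connect any two contact cell decompositions, and any two cell decompositions of the boundary, by elementary moves, and check each move. This includes identifying a compound stabilization map with a change-of-diagram isomorphism.

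Handle maps were introduced earlier in monopole homology by Baldwin and Sivek [BS]. Li [Li] proved independence of the decomposition there, again using cell decompositions.

Zarev [Za] proposed recovering $\Phi_\xi(y)$ by applying a gluing pairing to $y\otimes EH(\xi)$; a related second description of the map appears in [Li]. Leigon and Salmoiraghi [LS] confirmed Zarev's proposal up to isomorphisms, using the established properties of $\Phi_\xi$. The shape of this formula is the starting point of our argument.

### What is new

The new part is the proof of independence of the decomposition, in §§4–6. Let $Q$ be a collar of $\partial M'$ inside $M'$. We show that, after $M'$ is punctured, *every* class in $\mathcal S(M')$ takes the form
$$C_G(y\otimes EH(\zeta)).$$
Here $\zeta$ is a contact structure on $Q$, and $C_G$ is the map for a fixed set of handles attached to the inner side of $Q$. Handles attached to the outer side commute with $C_G$. They turn $EH(\zeta)$ into $EH(\zeta\cup\xi)$, which does not depend on which handles were used.

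The proof therefore needs no relative subdivision theorem, no moves between handle or cell decompositions, no identification of cancelling handles with changes of diagram, and no 3-handle map. It also gives the identity and composition laws at once.

We use two substantial results: the naturality of $SFH$, and the existence and invariance of $EH$. They are stated as (F) and (C) below. Both are needed even to state the theorem, and both earlier proofs take them as known. We use no result from [HKM1], and we prove what we need about handle maps.

## 2. Conventions

Sutured manifolds are balanced, diffeomorphisms and isotopies preserve sutures, and corners are rounded. We write $X\setminus Y$ for the closure of the complement. Contact structures have convex boundary divided by the sutures. They are taken up to isotopy and glued using Giroux flexibility. **All equations between maps or classes hold up to one overall sign.**

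In a diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ for $X$, the surface $\Sigma$ compresses to $R_-$ along $\boldsymbol\alpha$ and to $R_+$ along $\boldsymbol\beta$. Then $\mathcal S(X)$ is the homology of $CF(-\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$.

**(F) Naturality of $SFH$** ([OS, J, JTZ]; over $\mathbb Z$, [AM, Theorem 1.2]). *Any two admissible diagrams embedded in $X$ are related, through admissible diagrams, by the following moves and their inverses:*

- *isotopies of $\Sigma$ in $X$, which induce tautological maps;*
- *isotopies of curves and changes of almost complex structure, which induce continuation maps;*
- *handleslides, whose maps count triangles with one vertex at the top generator $\Theta$;*
- *stabilizations, whose maps append the new intersection point.*

*The resulting isomorphism is independent of the sequence of moves. Thus diffeomorphisms act on $\mathcal S$, and isotopic diffeomorphisms act equally.*

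**Signs.** The orientations in [AM] come from translation-invariant Pin structures on the tori. The auxiliary choices affect only an overall sign and a shift of the mod 2 grading. Once the curves are ordered and oriented, these structures are product Spin structures, so a moduli space that splits as a product has the product orientation. In particular, there is a natural map $\mathcal S(X)\otimes\mathcal S(X')\to\mathcal S(X\sqcup X')$.

We write new tensor factors on the right, and orient curves so that the generators $\Theta$ are even. The factors that we interchange are fixed homogeneous elements, so all Koszul signs are overall signs.

## 3. Handle maps

The material in this section is known; see [JZ]. The local triangle count goes back to [HKM3].

We use Giroux's contact handles [G, O]. Attaching one is an operation on sutured manifolds, and needs no contact structure on $X$. A handle $h$ of index at most 2 gives a map $C_h:\mathcal S(X)\to\mathcal S(X\cup h)$, as follows.

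- A **0-handle** is a ball with one suture. It adds a disc to $\Sigma$, and $C_h$ is the identity on generators.
- A **1-handle** is attached along two discs, each meeting the sutures in one arc. It adds a strip to $\Sigma$, and $C_h$ is the identity on generators.
- A **2-handle** is attached along a curve $\ell$ that meets the sutures twice. Lift $\ell\cap R_-$ to an arc $a\subset\Sigma$ disjoint from $\boldsymbol\alpha$, and $\ell\cap R_+$ to an arc $b\subset\Sigma$ disjoint from $\boldsymbol\beta$. Add a strip at their ends. Close up $a$ and $b$ through the strip to a new $\alpha$-curve and a new $\beta$-curve that cross once there, at a point $c$. Set $C_h(\mathbf x)=\mathbf x\times c$.

Two quadrants at $c$ touch the boundary of the surface, so they have multiplicity zero in every domain. Let $n,n'$ be the other two multiplicities. Of the two possible crossings we use the one from [HKM2], for which a domain from $\mathbf x$ to $\mathbf y$ satisfies
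$$n+n'=[c\in\mathbf y]-[c\in\mathbf x].\tag{1}$$
A bracket is $1$ if its statement is true and $0$ otherwise.

This convention fixes the order of the ends of $a$ and $b$ along the oriented boundary $\partial\Sigma$. The order is the same at both feet of the strip, as one sees by rotating the strip through $\pi$. We call **forward** the direction along the sutures in which the end of $b$ comes before the end of $a$.

**Lemma 1.** *The map $C_h$ is well defined and commutes with diffeomorphisms. Maps of handles with disjoint attaching regions commute. If $h$ is attached to the second part of a disjoint union, then $C_h(y\otimes z)=y\otimes C_h(z)$.*

*Proof.* For indices 0 and 1, the new part of the surface lies in regions touching the boundary, so no holomorphic count changes. Let $h$ be a 2-handle.

*Discs.* By (1), a nonnegative periodic domain vanishes on the strip. It is then a periodic domain of the old diagram, so the new diagram is admissible. Likewise, a nonnegative domain starting at $\mathbf x\times c$ vanishes on the strip and ends at some $\mathbf y\times c$. For split almost complex structures, the corresponding discs are discs of the old diagram times the constant disc at $c$. Hence $C_h$ is a chain map. For the same reason it commutes with continuation maps when the curves stay fixed in the strip.

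*Triangles.* Consider a handleslide over one of the original curves. The sliding curve may be an original curve or a new one. Three curves now cross the strip, and we draw them as lines, with $s$ the coordinate along its core:

- the curve of the unchanged system is $t=-s$;
- the curve of the changing system is $t=s$;
- its replacement is $t=\varepsilon$, for small $\varepsilon>0$.

They bound a triangle with vertices $c=(0,0)$, $\theta=(\varepsilon,\varepsilon)$ and $c'=(-\varepsilon,\varepsilon)$. By the convention at $c$, this is a Whitney triangle with inputs $c,\theta$ and output $c'$. The thin regions between the second and third curves therefore start at $\theta$, so the top generator is $\Theta\times\theta$.

Take a nonnegative domain with inputs $\mathbf x\times c$ and $\Theta\times\theta$, and output $\mathbf y$. Let $d$ be its multiplicity in the small triangle. Let $r,w$ be its multiplicities between the diagonals on the side $s>0$, respectively below and above $t=\varepsilon$. Define $r',w'$ likewise on the side $s<0$. The corner relations at $c,\theta,c'$ are
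$$d-r-r'=1,\qquad d+w-r=1,\qquad d+w'-r'=[c'\in\mathbf y].$$
The first two give $w=r'=0$ and $d=r+1$. The third then gives $r=w'=0$, $d=1$ and $c'\in\mathbf y$. With zero on the right, the same equations show that the extended triple diagram is admissible.

Thus each triangle is a triangle of the old triple diagram times the small one, which has a unique holomorphic representative. So $C_h$ commutes with the handleslide map.

*Choices.* In a fixed diagram, two choices of $a$ become isotopic after compressing along $\boldsymbol\alpha$. They therefore differ by isotopies and slides over $\boldsymbol\alpha$. The same holds for $b$ and $\boldsymbol\beta$. Hence $C_h$ is independent of the arcs.

Given a move in (F), we may now choose the arcs so that the move extends to the new diagram. Curve isotopies and handleslides were treated above. Stabilizations away from $a\cup b$ visibly commute with $C_h$. So do isotopies of $\Sigma$, which we may take to be fixed near the sutures. Thus $C_h$ is well defined.

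The other assertions hold on generators. For two disjoint 2-handles, choose disjoint $a$-arcs and disjoint $b$-arcs; both composites then append the same two points. ∎

By Lemma 1 and (F), isotoping the attaching region does not change $C_h$, when the targets are identified by the isotopy.

We use three standard facts of convex surface theory [G, O, HKM2].

- A contact structure $\eta$ extends over a handle to a standard structure $\eta\cup h$, unique up to isotopy.
- A contact $k$-handle turned upside down is a contact $(3-k)$-handle.
- A proper arc with ends on the dividing set becomes Legendrian after a small isotopy. Its standard neighbourhood is then a contact 2-handle attached to the complement.

**(C) The contact class** [HKM2, Theorems 1.1 and 3.1]. *A compact contact manifold $(X,\eta)$ with convex boundary and no closed components can be built from contact 0-handles, then 1-handles, then 2-handles along disjoint curves. One 0-handle per component suffices. For every decomposition in this order, the composite of the handle maps sends $1\in\mathcal S(\varnothing)=\mathbb Z$ to the same class $EH(\eta)$.*

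This is the definition of [HKM2] in our notation. Such a decomposition is a partial open book, whose Legendrian graph consists of the cocores of the 2-handles. Its diagram is the page with one strip for each basis arc, and $EH$ is the tuple of the points $c$.

**Lemma 2.** $C_h(EH(\eta))=EH(\eta\cup h)$.

*Proof.* Decompose $\eta$ as in (C). The free faces of its 2-handles are discs meeting the sutures in one arc, so we can isotope the attaching region of $h$ off them. Reorder the handles by index using Lemma 1, and apply (C). ∎

A **bump** is a ball with one suture, glued to $X$ along a disc that meets the sutures in one arc. Equivalently, it is a 0-handle joined to $X$ by a 1-handle. Flattening the bump identifies the result with $X$, uniquely up to isotopy. On diagrams, a bump adds a disc along an arc of $\partial\Sigma$, so the induced identification of Floer groups is the composite of the two handle maps. We make this identification without comment.

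Attaching a **collar**, with product sutures, also gives an identification of Floer groups, by stretching. It preserves $EH$ when the collar carries the invariant contact structure.

A **decomposition** $H$ of $(N,\xi)$ is a chain
$$M'=X_0\subset X_1\subset\dots\subset X_n=M$$
in which each step attaches an invariant collar or a contact handle of index at most 2, the first step being a collar of $\partial M'$. Write $C_H$ for the composite map. The same pieces can be attached to any sutured manifold having $\partial M'$ as part of its boundary, and we write $C_H$ in that case too.

**Lemma 3.** *If $N$ has no isolated components, then $(N,\xi)$ has a decomposition.*

*Proof.* Let $L\subset N$ be an invariant collar of $\partial M$. Decompose $N\setminus L$ as in (C), with one 0-handle per component, and turn the handles upside down. This builds $N$ from $L$ and a collar of $\partial M'$ using 1-handles, 2-handles, and one 3-handle per component.

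Every component meets $L$. So we can join each 3-handle to $\partial M$ by a vertical Legendrian arc in $L$, starting at a point of the dividing set not covered by the other handles. Let $L'$ be the complement in $L$ of standard neighbourhoods of these arcs.

Now start with the collar of $\partial M'$, build $L'$ using (C), and attach the 1- and 2-handles. Each remaining piece is a 3-handle together with the neighbourhood of its arc. This is a standard contact ball attached as a bump, hence a 0-handle and a 1-handle. ∎

## 4. Punctures

A **shell** is $S^2\times I$ with one suture on each boundary sphere. It consists of a 0-handle and a 2-handle. Its diagram is an annulus with two curves meeting in two points, one of which is $c$. This is the diagram of the open book (annulus, identity) for the tight $S^1\times S^2$, cut open through the basepoint region. Thus $\mathcal S(\text{shell})=V$, and $c=x$ is the generator of lower degree.

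Let $B\subset\operatorname{int}X$ be a union of $k$ disjoint balls, and give $X\setminus B$ one suture on each new sphere. A **tether** $\lambda$ is a family of $k$ disjoint arcs in $X\setminus B$, joining these $k$ sutures to $\Gamma_X$.

A regular neighbourhood of $B\cup\lambda$ consists of $k$ bumps, and removing $B$ turns them into shells. So $X\setminus B$ consists of a copy of $X$ and $k$ shells, joined by 1-handles. The 1-handle maps give an isomorphism
$$\kappa_\lambda:\mathcal S(X)\otimes V^{\otimes k}\xrightarrow{\ \cong\ }\mathcal S(X\setminus B).$$
Put $\iota_\lambda(y)=\kappa_\lambda(y\otimes x^{\otimes k})$. This map is **injective**, and by (F) it depends only on the isotopy class of $\lambda$.

Regard a tubular neighbourhood $\nu\lambda$ as a union of 2-handles attached to its complement, with any sutures on the tube walls that make it so. Write $C_\lambda$ for the composite of their maps.

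**Lemma 4.**

(a) *Under the identification $\mathcal S(X\setminus(B\cup\nu\lambda))=\mathcal S(X)$, we have $C_\lambda=\iota_\lambda$.*

(b) *Let $\lambda_1,\lambda_2$ be disjoint tethers, and put $X^\flat=X\setminus(B\cup\nu\lambda_1\cup\nu\lambda_2)$. There is a single map $J:\mathcal S(X^\flat)\to\mathcal S(X)$ such that*
$$C_{\lambda_1}C_{\lambda_2}=\iota_{\lambda_1}J=\iota_{\lambda_2}J.$$

(c) *Let $H$ be a decomposition of $(N,\xi)$. Any tether $\lambda$ in $M'$ can be prolonged through $N$ to a tether $\lambda_H$ in $M$ such that $C_H\iota_\lambda=\iota_{\lambda_H}C_H$.*

*Proof.* (a) Each 2-handle is attached inside one of the bumps. By Lemma 1 we may attach it before the 1-handle of that bump. It then turns a 0-handle into a shell, and sends $1$ to $x$.

(b) Each component of $B\cup\nu\lambda_1\cup\nu\lambda_2$ is a tunnel through $X$, with two sutures running along its wall. The 2-handles $\nu\lambda_1$ plug these tunnels at one end, and the 2-handles $\nu\lambda_2$ plug them at the other. A plug at any position along each tunnel gives $X$, up to bumps. Sliding the plugs from one end to the other shows that $C_{\lambda_1}$ and $C_{\lambda_2}$ define the same map $J:\mathcal S(X^\flat)\to\mathcal S(X)$. Now apply (a) to the left-hand factor on each side of $C_{\lambda_1}C_{\lambda_2}=C_{\lambda_2}C_{\lambda_1}$.

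(c) Prolong the arcs vertically through each collar. Before each handle is attached, slide their ends along the sutures off its attaching region. Then apply (a) and Lemma 1. ∎

## 5. Every class is a contact class near the boundary

Let $X$ be a sutured manifold with boundary $F$ and sutures $\gamma$. Choose a collar $F\times[0,2]\subset X$ with $\partial X=F\times2$. Put
$$Y=X\setminus(F\times[0,2]),\qquad Q=F\times[1,2],$$
with sutures $\gamma\times0$ and $\gamma\times\{1,2\}$ respectively.

**Proposition 5.** *There exist*

- *a contact structure $\zeta$ on $Q$;*
- *a sequence $G$ of 1- and 2-handles in $F\times[0,1]$ with $(Y\sqcup Q)\cup G=X\setminus B$, where $B$ is a union of balls;*
- *a tether $\lambda\subset Q$ for $B$, disjoint from $G$;*
- *an isomorphism $A:\mathcal S(Y)\to\mathcal S(X)$;*

*such that*
$$\iota_\lambda A(y)=C_G(y\otimes EH(\zeta))\qquad\text{for all }y\in\mathcal S(Y).\tag{2}$$

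*Proof.* **Step 1: a graph in $F$.** Divide each suture into four intervals, alternately called *vertices* and *gaps*. Orient $R_+$ and $R_-$ so that their boundaries run forward. We will cut each of them into discs containing exactly one gap, while maintaining this condition:

> Every boundary circle contains a gap, and every piece other than a disc contains at least two gaps.

In a piece with at least two gaps, choose a proper arc whose ends lie immediately after two different gaps. If the piece is not a disc, choose the arc to be nonseparating: join two boundary circles if there are several, and otherwise go over a handle. Cut along this arc. Each of its two copies is immediately preceded by a gap, so the condition persists. The Euler characteristic increases with each cut and is bounded by the number of gaps, so the process ends.

Call the cutting arcs *edges*. Each edge joins two different vertices. At each vertex, among the edges on a given side, those chosen later end nearer the preceding gap.

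Thicken each vertex to a disc $v$, through which $\gamma$ runs forward from a point $p$ to a point $q$. Trim the edges so that they end on these discs. Let $\sigma_+\subset R_+$ be the half of $\partial v$ directed from $p$ to $q$, and $\sigma_-\subset R_-$ the half directed from $q$ to $p$. Number the edges in $R_+$ in reverse order of choice, and those in $R_-$ in order of choice. Then
$$\text{the numbers of the edges strictly increase along every }\sigma_\pm.\tag{3}$$

Thicken each edge $e$ to a band $\bar e$. Let $U$ be the union of the discs $v$ and the bands, and put $D=F\setminus U$. Each component of $D$ is a disc meeting $\gamma$ in one gap.

**Step 2: the handles.** On the wall of each *tower* $v\times[0,2]$, draw sutures
$$(p,0)\to(q,1)\to(p,2)\ \text{ over }\sigma_+,\qquad (q,0)\to(p,1)\to(q,2)\ \text{ over }\sigma_-.$$
Each arrow is a rising arc that projects homeomorphically onto $\sigma_\pm$. Horizontal faces carry copies of $\gamma$. We obtain the following handles.

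- Each $v\times[1,2]$ has a single suture, so it is a 0-handle.
- Each *bridge* $\bar e\times[1,2]$ is a 1-handle attached to these. Hence $P=U\times[1,2]$ has $\mathcal S(P)=\mathbb Z$, with generator $1$.
- Each $v\times[0,1]$ is a 1-handle joining $Y$ to $P$.
- Each $\bar e\times[0,1]$ is then a 2-handle, since $\partial(e\times[0,1])$ meets the sutures exactly once on each vertical side and nowhere else.

Let $G$ consist of the last two kinds of handle.

The new sutures on the handles over a band run along its two side walls. Consider a component $D_j$ of $D$, whose gap runs from $q$ to $p'$. Over the $R_+$ half of $\partial D_j$, the sutures join up to a path $(p',0)\to(q,1)\to(p',2)$. Over the $R_-$ half they form the same path with $p'$ and $q$ exchanged. This has two consequences.

First, the pieces $D_j\times[1,2]$ are 2-handles on $P$, and attaching them gives $Q$. Let $\lambda$ consist of their cocores, and let $\zeta$ be the contact structure on $Q$ defined by these 0-, 1- and 2-handles. By (C),
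$$EH(\zeta)=C_\lambda(1).$$

Second, each sphere $\partial(D_j\times[0,1])$ has a single suture. So $(Y\sqcup Q)\cup G=X\setminus B$ with $B=D\times[0,1]$, and $\lambda$ is a tether for $B$.

Now $(Y\sqcup P)\cup G=X\setminus(B\cup\nu\lambda)$, which is $X$ up to bumps. Define
$$A(y)=C_G(y\otimes1)\in\mathcal S(X).$$
Make the handles of $G$ slightly thinner, so that they miss $\nu\lambda$. Lemmas 4(a) and 1 then give
$$\iota_\lambda A(y)=C_\lambda C_G(y\otimes1)=C_G(y\otimes C_\lambda(1)),$$
which is (2).

**Step 3: $A$ is an isomorphism.** We show that it is a bijection on generators.

Start with an admissible diagram for $Y$, with surface $\Sigma$. Each tower is a bump, so it adds a disc $T_v$ to $\Sigma$ along a *base* arc. Each bridge adds a strip. It remains to draw the curves $\alpha_e,\beta_e$ of the 2-handles $\bar e\times[0,1]$. Let $c_e$ be their distinguished crossing points.

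Suppose that the edges ending on $\sigma_+$ are $e_1,\dots,e_k$, in this order. The vertical line over the end of $e_i$ meets the suture in a lower point $l_i$ and an upper point $u_i$. The 2-handle strip is attached at $l_i$, and the bridge strip at $u_i$. Going forward around $\partial T_v$, we meet
$$\text{the base},\quad l_1,\dots,l_k,\quad u_k,\dots,u_1,\quad\text{the points over }\sigma_-.\tag{4}$$

Let $e\subset R_+$. The $R_+$ part of its attaching curve runs along $e\times0$ and climbs to the lower point at each end. The $R_-$ part continues upward and runs along the underside of the bridge. So, in a tower where $e=e_i$:

- the arc $b_e$ enters $T_v$ from $\Sigma$ through the base, and runs to $l_i$;
- the arc $a_e$ runs from $l_i$ to $u_i$, and then along the bridge strip. It never enters $\Sigma$.

For edges in $R_-$, the same description holds over $\sigma_-$, with $a$ and $b$ exchanged.

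Draw all these arcs in $T_v$ as chords, so that two cross exactly when their ends interleave. By (4), the chord from $l_i$ to $u_i$ crosses $b_{e_j}$ for $j>i$, and misses the $b$-arcs of all other edges different from $e_i$. It also misses $b_{e_i}$, because at $l_i$ the end of $b$ comes before the end of $a$, by the definition of forward. Using (3), we conclude:

> For $e\subset R_+$, the curve $\alpha_e$ meets $\beta_e$ only at $c_e$. Every other $\beta$-curve that it meets belongs to a higher-numbered edge in $R_+$.

By downward induction on the number of $e$, every generator contains $c_e$ for every $e\subset R_+$.

Over $\sigma_-$, the forward direction descends the tower. So at each lower point it is now the end of $a$ that lies nearer the base. The same argument therefore applies with $\alpha$ and $\beta$ exchanged, and every generator contains $c_e$ for every $e\subset R_-$ as well.

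The chain map $\mathbf x\mapsto\mathbf x\times\prod_ec_e$, which induces $A$, is thus a bijection on generators. ∎

## 6. Proof of the theorem

**Proposition 6.** *Any two decompositions $H_1,H_2$ of $(N,\xi)$ satisfy $C_{H_1}=C_{H_2}$ as maps $\mathcal S(M')\to\mathcal S(M)$.*

*Proof.* Apply Proposition 5 to $X=M'$, and give $W=Q\cup N$ the contact structure $\eta=\zeta\cup\xi$. Let $\lambda_i=\lambda_{H_i}\subset W$ be the tethers from Lemma 4(c).

The pieces of $H_i$ and of $G$ are attached on opposite sides of $Q$, so their maps commute. By (2) and Lemma 2,
$$\iota_{\lambda_i}C_{H_i}A(y)=C_{H_i}\iota_\lambda A(y)=C_G\bigl(y\otimes C_{H_i}EH(\zeta)\bigr)=C_G\bigl(y\otimes EH(\eta)\bigr).\tag{5}$$
The right side does not depend on $i$. It remains to cancel the maps $\iota_{\lambda_i}$.

By a small isotopy in $W$, make $\lambda_1$ and $\lambda_2$ disjoint and Legendrian. This does not change $\iota_{\lambda_i}$. Let $\eta^\flat$ be the restriction of $\eta$ to the complement of their standard neighbourhoods. By Lemma 2,
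$$EH(\eta)=C_{\lambda_1}C_{\lambda_2}EH(\eta^\flat).$$
These 2-handles are disjoint from $G$. So (5), Lemma 1 and Lemma 4(b) give
$$\iota_{\lambda_i}C_{H_i}A(y)=C_{\lambda_1}C_{\lambda_2}C_G\bigl(y\otimes EH(\eta^\flat)\bigr)=\iota_{\lambda_i}JC_G\bigl(y\otimes EH(\eta^\flat)\bigr).$$
Since $\iota_{\lambda_i}$ is injective,
$$C_{H_i}A(y)=JC_G\bigl(y\otimes EH(\eta^\flat)\bigr)\qquad(i=1,2).$$
Since $A$ is surjective, $C_{H_1}=C_{H_2}$. ∎

**The case $m=0$.** Choose a decomposition $H$ by Lemma 3, and set $\Phi_\xi=C_H$. By Proposition 6, this map is independent of $H$. By Lemma 1, it commutes with changes of Heegaard diagram. It also commutes with diffeomorphisms of the triple $(M,M',\xi)$, since these carry decompositions to decompositions. Finally, Lemma 2 gives
$$\Phi_\xi(EH(\xi'))=EH(\xi'\cup\xi).$$

**The general case.** Let $B$ now consist of one Darboux ball in each isolated component. Relative to $M\setminus B$, the region $N\setminus B$ has no isolated components. The previous case gives a natural map
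$$\Phi_{\xi|_{N\setminus B}}:\mathcal S(M')\to\mathcal S(M\setminus B).$$
Identify the target with $\mathcal S(M)\otimes V^{\otimes m}$ by $\kappa_\mu$, for a tether $\mu$, and call the resulting map $\Phi_\xi$.

Any two choices of $B$ are related by a contact isotopy supported in the interiors of the isolated components. Carrying $B$ and $\kappa_\mu$ along this isotopy does not change $\Phi_\xi$, because the isotopy acts trivially on $\mathcal S(M')$ and on $\mathcal S(M)$.

Given $\xi'$, put $\eta=\xi'\cup\xi$ and isotope $\mu$ to be Legendrian for $\eta$. Then $B\cup\nu\mu$ consists of standard contact balls attached to their complement as bumps. By Lemma 2, the contact class of this complement is identified with $EH(\eta)$. Lemmas 2 and 4(a) now give
$$\Phi_{\xi|_{N\setminus B}}(EH(\xi'))=EH(\eta|_{M\setminus B})=C_\mu EH(\eta)=\kappa_\mu\bigl(EH(\eta)\otimes x^{\otimes m}\bigr).$$
This is the required formula, and it holds for every $\mu$. The theorem is proved. ∎

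**Corollary.** *An invariant collar induces the identity. For nested inclusions with no isolated components, $\Phi_{\xi_1\cup\xi_2}=\Phi_{\xi_2}\Phi_{\xi_1}$.*

*Proof.* For the first statement, use the decomposition consisting of one collar. For the second, concatenate decompositions. ∎

**Remarks.** Neither of the following is used above.

1. Over $\mathbb F_2$, Juhász and Zemke [JZ] show that the map constructed in [HKM1] is the composite of these handle maps. So our map is the usual one.
2. When $m>0$, some identification of the target must be fixed, here as in [HKM1, §3.2]. Let $M$ be a punctured $S^1\times S^2$ and let $N$ be a standard ball, so that $\Phi_\xi$ is an isomorphism. Moving $N$ around the circle factor acts trivially on $\mathcal S(M)$, but nontrivially on $\mathcal S(M')$ by the basepoint-moving formula of [Ze].
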